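\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Hidden Leaves: A Direct Proof of the Decoding Probability of Treeplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Treeplication is an erasure code of Gandelman and Cassuto in which each vertex of a binary tree stores the XOR of the leaves under it. Their central theorem gives the probability of full recovery when each layer of the tree is sampled at its own rate. We prove this theorem directly from the definition of the code, without induction or auxiliary probabilities. The proof asks only whether some leaf is seen by no available vertex below the root. We then solve the recursion as a product, and give short proofs of the other three theorems of the same paper.
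\end{abstract}

\section{Introduction}
Codes for distributed storage are usually judged by the cost of repairing one lost symbol, measured in traffic~\cite{Dimakis} or in the number of nodes contacted~\cite{Gopalan}. Gandelman and Cassuto~\cite{GC} introduced {\em Treeplication} for a different task: recovering all the data from a random collection of available nodes. A similar hierarchy of parities appears in the fountain code of Edmonds and Luby~\cite{EL}. The design and analysis in~\cite{GC} rest on a recursion for the probability $Q_d$ that a tree with $d$ layers is decodable~\cite[Theorem~8]{GC}. It is the objective function for choosing the sampling rates, and an input to the calculation of the communication cost. This recursion is the main theorem we reprove.

The original proof works through the two halves of the tree. It draws on a dimension argument showing that one half must be decodable by itself~\cite[Lemma~3]{GC}, and on an exchange between the root and the root of the other half~\cite[Lemma~6]{GC}. It then introduces the probability $B_i$ that a subtree becomes decodable only when its root is supplied from outside, sets up a second recursion for $B_i$, and unrolls it. Our proof uses none of these steps. Call a leaf {\em hidden} if no available vertex other than the root depends on it. If there is no hidden leaf, the root is redundant. If there is one, it masks the root like a one-time pad~\cite{Shannon}, so all the other leaves must be decoded without the root. These two cases are the two terms of the recursion.

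The paper has three parts. Section~\ref{sec:nonuniform} proves the main theorem and derives a product formula from it. Section~\ref{sec:uniform} reads the theorem on uniform selection off the same two cases. Section~\ref{sec:health} proves the two theorems of~\cite{GC} on diagonal covers. For the second of these, linearity of expectation replaces an exchange argument and its binomial inequalities. No result of~\cite{GC} is used in our proofs.

The closest earlier work is~\cite{GC} itself. The splitting of the tree into a missing path and the subtrees hanging from it occurs there in the communication-cost analysis~\cite[proof of Lemma~19]{GC}, where it is justified by the dimension argument. Our contribution is to start from the hidden leaf, which makes that argument unnecessary. There is also related work in network reliability. Let $s_b$ be the XOR of the first $b$ leaves, with $s_0=0$. A vertex above the leaves $a+1,\ldots,b$ stores $s_a\oplus s_b$, and may be viewed as an edge $\{a,b\}$. These edges form the Farey graph, and decodability becomes connectivity. Thus $Q_d$ can be computed by series-parallel reduction~\cite{SW}. For equal sampling rates, Liao, Hou and Shen~\cite{LHS} obtained a product formula from two coupled recursions for the Tutte polynomial, extending the spanning-tree count of Zhang, Wu and Lin~\cite{ZWL}. Like the proof in~\cite{GC}, these methods carry a second quantity up the tree.

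\subsection{The selection models}
We use the two models of~\cite{GC}. In {\em non-uniform selection}, the vertices are available independently, each vertex of layer $i$ with probability $p_i\in[0,1]$. (This model serves in~\cite{GC} as an approximation to drawing a fixed number of vertices per layer, and it is the model in which the main theorem is stated and proved there.) In {\em uniform selection}, the available vertices are those hit by $n$ independent uniform draws from the whole tree.

\section{Treeplication Coding}\label{sec:coding}
Let $T_d$ be the perfect binary tree with $d$ layers, numbered from $1$ at the leaves to $d$ at the root. Each of its $k=2^{d-1}$ leaves $y$ holds a {\em data fragment} $f_y$. The data fragments are arbitrary bit strings of a common positive length. The {\em fragment} of a vertex is the XOR of the data fragments at the leaves of its subtree. Given a subset of the vertices, we call its members {\em present} and the other vertices {\em missing}.

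\begin{defn}
A subset is \textbf{decodable} if the present fragments determine all the data fragments. A subtree is \textbf{decodable} if the present fragments inside it determine the data fragments at its leaves.
\end{defn}

\begin{defn}
For $d>1$, a leaf is \textbf{hidden} if the $d-1$ non-root vertices on its path to the root, including the leaf itself, are all missing.
\end{defn}

Note that a decodable proper subtree contains no hidden leaf, since none of its present fragments would involve that leaf.

\section{Decodability with Non-uniform Selection}\label{sec:nonuniform}
Let $Q_i$ be the probability that $T_i$ is decodable under non-uniform selection with rates $p_1,\ldots,p_i$. The following is the main theorem, \cite[Theorem~8]{GC}.

\begin{theorem}\label{th:main}
For all $p_1,\ldots,p_d\in[0,1]$ we have $Q_1=p_1$ and
\begin{equation}\label{eq:main}
Q_d=Q_{d-1}^2+2^{d-1}p_d\prod_{i=1}^{d-1}\big[(1-p_i)Q_i\big],\qquad d>1.
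\end{equation}
\end{theorem}

\begin{IEEEproof}
The value of $Q_1$ is clear. Let $d>1$.

\underline{Case 1:} No leaf is hidden. Then the highest present non-root vertices partition the leaves, so their fragments XOR to the root fragment. The root thus adds nothing, and the subset is decodable exactly when both subtrees under the root are. Two decodable halves leave no leaf hidden, so this case contributes $Q_{d-1}^2$.

\underline{Case 2:} A given leaf $y$ is hidden. Deleting its path to the root leaves one copy of each of $T_1,\ldots,T_{d-1}$. Varying $f_y$ gives the root fragment any value and changes no other present fragment. So the root tells nothing about the other data fragments, while it is necessary for finding $f_y$, and sufficient once they are known. Hence the subset is decodable exactly when the root is present and the $d-1$ subtrees are decodable. By independence, $y$ contributes $p_d\prod_{i<d}[(1-p_i)Q_i]$. These decodable subtrees contain no further hidden leaf, so the contributions of the $2^{d-1}$ leaves come from disjoint events and add up.
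\end{IEEEproof}

For example, take $d=3$ and let the first leaf be hidden, so that the vertices $f_1$ and $f_1\oplus f_2$ are missing. Decoding succeeds exactly when the root is present, the leaf $f_2$ is present, and the subtree of $f_3\oplus f_4$ is decodable. This event has probability $(1-p_1)(1-p_2)p_3Q_1Q_2$, and there are four such events.

The recursion also has an explicit solution, which extends the equal-rate formula of~\cite{LHS} to arbitrary rates.

\begin{corollary}\label{cor:product}
Let $c_i=\sum_{j=1}^{i}2^{j-1}p_j\prod_{l<j}(1-p_l)$. Then
\begin{equation}
Q_d=c_d\prod_{i=1}^{d-1}c_i^{\,2^{d-1-i}}.
\end{equation}
\end{corollary}

\begin{IEEEproof}
Put $\Pi_d=Q_1\cdots Q_d$ and $\Pi_0=1$. We claim that $Q_d=c_d\Pi_{d-1}$, which is true for $d=1$. If it holds for $d-1$, then the two terms of~\eqref{eq:main} equal $c_{d-1}\Pi_{d-1}$ and $(c_d-c_{d-1})\Pi_{d-1}$, so it holds for $d$. It follows that $\Pi_d=c_d\Pi_{d-1}^2$ for all $d\geq1$, and therefore $\Pi_{d-1}=\prod_{i<d}c_i^{2^{d-1-i}}$.
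\end{IEEEproof}

\section{Uniform Selection}\label{sec:uniform}
A decodable subset has at least $k$ vertices, since it must distinguish all values of $k$ data fragments. Let $D_{d,j}$ count the decodable subsets of $T_d$ with $k+j$ vertices, and put $D_d(x)=\sum_{j\geq0}D_{d,j}x^j$. The next statement combines Lemmas~5 and~6 and Theorem~7 of~\cite{GC}.

\begin{theorem}\label{th:uniform}
We have $D_1(x)=1$ and
\begin{equation}\label{eq:count}
D_d(x)=(1+x)D_{d-1}(x)^2+2^{d-1}\prod_{i=1}^{d-1}D_i(x),\qquad d>1.
\end{equation}
The subset obtained from $n$ uniform draws is decodable with probability
\begin{equation}\label{eq:uniform}
P_d=\sum_{j=0}^{n-k}\frac{D_{d,j}\,S(n,k+j)\,(k+j)!}{(2k-1)^n},
\end{equation}
where $S(\cdot,\cdot)$ denotes the Stirling numbers of the second kind.
\end{theorem}

\begin{IEEEproof}
Count the subsets in the two cases of Theorem~\ref{th:main} by their number of vertices in excess of $k$. Case~1 consists of two decodable halves and an optional root. Case~2 consists of a choice of leaf, the root, and decodable copies of $T_1,\ldots,T_{d-1}$, whose excesses add because $1+\sum_{i<d}2^{i-1}=k$. This proves~\eqref{eq:count}. For~\eqref{eq:uniform} we note, as in~\cite{GC}, that $S(n,m)\,m!$ of the $(2k-1)^n$ sequences of draws have a given $m$-element set as their range.
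\end{IEEEproof}

The two terms of~\eqref{eq:count} are the generating functions $r_d(x)$ and $t_d(x)$ of the subsets that are decodable without the root and of those that need it. The recursions of~\cite{GC} are the coefficient forms of $r_d=(1+x)D_{d-1}^2$ and $t_d=2D_{d-1}t_{d-1}$, with $t_1=1$.

\section{Tree Health}\label{sec:health}
The remaining two theorems of~\cite{GC} concern multisets of vertices and their robustness to losses. The {\em weight} of a vertex is its multiplicity, and the weight of a path is the sum of the weights of its vertices. A subset is a multiset with weights $0$ and $1$. A path of weight zero is called {\em empty}.

\begin{defn}
A \textbf{diagonal} is a path from a vertex down to a leaf. A \textbf{diagonal cover} is a partition of the vertices of $T_d$ into diagonals, one for each leaf.
\end{defn}

\begin{defn}
The \textbf{greedy cover}~\cite[Algorithm~3]{GC} starts with the $k$ leaves as diagonals. Going up layer by layer, it appends each vertex to the lighter of the two diagonals that currently end at its children. Ties are broken arbitrarily.
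\end{defn}

We first prove the decodability criterion, \cite[Theorem~24]{GC}.

\begin{theorem}\label{th:cover}
A subset is decodable if and only if some diagonal cover has no empty diagonal. In that case the greedy cover has none.
\end{theorem}

\begin{IEEEproof}
Given a cover with no empty diagonal, recover the leaves in order of increasing diagonal length. To recover $f_y$, take a present vertex $v$ on the diagonal of $y$. Every other leaf under $v$ has a diagonal that stops below $v$, so it is already recovered. The fragment of $v$ now gives $f_y$.

Conversely, suppose that the greedy diagonal of some leaf $y$ is empty. If it contains the root, no present fragment involves $f_y$. Otherwise, the parent $v$ of its top vertex was appended to the diagonal of another leaf $z$. The part of that diagonal below $v$ was no heavier, so it too is empty. Every present fragment then involves both of $f_y,f_z$ or neither, and flipping the same bit in both goes unnoticed. Either way the subset is not decodable.
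\end{IEEEproof}

Now let $l$ of the $n$ elements of a multiset be lost, with all $l$-element choices equally likely. A cover is called {\em $l$-principal} if it maximizes the average, over its $k$ diagonals, of the probability of being non-empty after the loss. Equivalently, it maximizes the expected number of non-empty diagonals. The following is \cite[Theorem~32]{GC}.

\begin{theorem}\label{th:greedy}
For every multiset of $n$ elements and every $0\leq l\leq n$, the greedy cover is $l$-principal.
\end{theorem}

\begin{IEEEproof}
In any cover, count each diagonal that is non-empty after the loss at its lowest surviving vertex. Let $b_v$ be the weight, before the loss, of the part of $v$'s diagonal strictly below $v$. Then $v$ is counted exactly when some copy of $v$ survives and those $b_v$ elements are all lost. By symmetry, the probability of this event depends on the cover only through $b_v$. It does not increase with $b_v$, since requiring more elements to be lost shrinks the event.

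By linearity of expectation, it suffices that the greedy cover minimize every $b_v$ simultaneously. It does: by induction on the layer, the greedy diagonal from $v$ downward is a lightest path from $v$ to a leaf, because it continues along the lighter of the lightest paths from the two children.
\end{IEEEproof}

\section{Conclusion}
The two terms in the decoding probability of Treeplication correspond to the subsets with no hidden leaf and those with exactly one. The proof of Theorem~\ref{th:main} uses the binary shape and the equal rates within a layer only to collect equal terms. For any rooted tree $T$ with more than one vertex, with root $\rho$ and independent vertex probabilities $p_v$, the same two cases give
\[
Q(T)=\prod_{u\text{ child of }\rho}Q(T^u)
+p_\rho\sum_{y\text{ leaf}}\ \prod_{v\in\pi_y\setminus\{\rho\}}(1-p_v)\prod_{u\in H_y}Q(T^u).
\]
Here $Q(\cdot)$ is the probability of decodability, $T^u$ is the subtree rooted at $u$, $\pi_y$ is the path from $y$ to $\rho$, and $H_y$ is the set of vertices off $\pi_y$ whose parent is on it. This settles the decoding-probability part of the question in~\cite{GC} about going beyond binary trees, when each vertex stores the XOR of its children. We have not revisited the optimization of the rates, the communication cost, or the augmentation schemes of that paper.

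\end{document}
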